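\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Norm-preserving extension from non-retracts]{Norm-preserving
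extension from non-retracts of the polydisk: kernel decompositions,
realizations and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler and McCarthy proved that a relatively polynomially convex subset of
the bidisk from which bounded holomorphic functions extend without increase
of norm must be a holomorphic retract. We show that this is false in $\D^d$
for every $d\ge3$. In particular, the surface
$\zeta_1+\zeta_2+\zeta_3=\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1$ is not
a retract of the tridisk, although every contractive operator-valued
holomorphic function on it is the restriction of a Schur--Agler function.
The examples come from a family of domains in $\C^2$ indexed by the bounded
convex open subsets of the plane. The disk gives the symmetrized bidisk, and a
polygon with $d$ sides gives an algebraic surface in $\D^d$. We prove that all
Schur functions on these surfaces have positive-kernel decompositions, and
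obtain their extensions from the resulting transfer-function realizations. We
also show that rational dilation holds on the closure of every domain in the
family.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cU$ and $\cY$ be Hilbert spaces and let $\Omega$ be a complex manifold.
The \emph{Schur class} $\cS(\Omega,\cL(\cU,\cY))$ is the set of holomorphic
functions on $\Omega$ whose values are contractions from $\cU$ to $\cY$. Over
the polydisk $\D^d$ one also has the \emph{Schur--Agler class}
$\mathcal{SA}(\D^d,\cL(\cU,\cY))$, whose members are required to be contractive
at every commuting $d$-tuple of strict contractions. For $d\le2$ the two classes
agree, by the inequalities of von Neumann and And\^o \cite{Ando}. For $d\ge3$
the second is smaller. It has the following description.

\begin{theorem}[Agler \cite{Agler}]\label{T:Agler}
For a function $f\colon\D^d\to\cL(\cU,\cY)$, the following are equivalent.
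\begin{enumerate}
\item $f\in\mathcal{SA}(\D^d,\cL(\cU,\cY))$.
\item There are $\cL(\cU)$-valued positive kernels $K_1,\dots,K_d$ with
\[
I-f(\omega)^*f(\zeta)=\sum_{j=1}^d(1-\overline{\omega}_j\zeta_j)
K_j(\omega,\zeta).
\]
\item There are a Hilbert space $\cX=\cX_1\oplus\cdots\oplus\cX_d$ and a
unitary operator
$\bU=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]\colon
\cX\oplus\cU\to\cX\oplus\cY$ such that
\[
f(\zeta)=D+CZ(\zeta)(I-AZ(\zeta))^{-1}B,\qquad
Z(\zeta)=\zeta_1I_{\cX_1}\oplus\cdots\oplus\zeta_dI_{\cX_d}.
\]
\end{enumerate}
\end{theorem}

A set $V\subset\D^d$ has the \emph{extension property} if every bounded
holomorphic scalar function on $V$ has a holomorphic extension to $\D^d$ with the
same supremum norm. If this is asked only of restrictions of polynomials, one
speaks of the \emph{polynomial extension property}. The study of such sets
goes back to Rudin \cite[Chapter 7]{Rudin}. The evident examples are the
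\emph{retracts}, that is, the ranges of holomorphic maps $r\colon\D^d\to\D^d$
with $r\circ r=r$: here $f\circ r$ is an extension of $f$. Call $V$
\emph{relatively polynomially convex} if its polynomial hull meets $\D^d$
exactly in $V$. Every algebraic subset of $\D^d$ is of this kind.

\begin{theorem}[Agler--McCarthy \cite{AM03}]\label{T:AM}
A nonempty relatively polynomially convex subset of $\D^2$ has the polynomial
extension property if and only if it is a retract.
\end{theorem}

The purpose of this paper is to decide whether Theorem \ref{T:AM} holds in more
than two variables. Its analogue is true for the Euclidean ball of any dimension
\cite{KM19} and false for the symmetrized bidisk \cite{ALY}. In the tridisk,
Kosi\'nski and McCarthy \cite{KM20} proved that one-dimensional algebraic sets
with the extension property are retracts, and that a two-dimensional exception
would have to be a graph over each pair of coordinates. Kosi\'nski and Zwonek
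\cite{KZ} then studied the surfaces
\begin{equation}\label{Malpha}
M_\alpha=\{\zeta\in\D^3\colon\alpha_1\zeta_1+\alpha_2\zeta_2+\alpha_3\zeta_3
=\overline\alpha_1\zeta_2\zeta_3+\overline\alpha_2\zeta_3\zeta_1
+\overline\alpha_3\zeta_1\zeta_2\}.
\end{equation}
They showed that the Carath\'eodory distance of $M_\alpha$ is the one inherited
from $\D^3$, which is the two-point case of the extension property. By the
classification in \cite{KM25}, the algebraic subsets of $\D^3$ with this
two-point property are the retracts and, up to isomorphism, a single exceptional
set. To our knowledge, it has remained open whether any relatively polynomially
convex non-retract of a polydisk has the extension property. We prove that one
does, in the strongest possible sense.

\begin{theorem}\label{T:main}
The smooth algebraic surface
\[
M=\{\zeta\in\D^3\colon\zeta_1+\zeta_2+\zeta_3
=\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1\}
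\]
is not a retract of $\D^3$, and every $f\in\cS(M,\cL(\cU,\cY))$ is the
restriction of a function in $\mathcal{SA}(\D^3,\cL(\cU,\cY))$. The same is true
of $M_\alpha$ whenever $|\alpha_1|,|\alpha_2|,|\alpha_3|$ satisfy the strict
triangle inequalities.
\end{theorem}

Thus the equivalence in Theorem \ref{T:AM} holds in $\D^d$ precisely when
$d\le2$. Theorem \ref{T:main} is one case of a more general result. To a bounded
convex open set $\Delta\subset\C$ we attach the domain
\begin{equation}\label{GDelta}
\G_\Delta=\{(\beta+\overline\beta p,\,p)\colon\beta\in\Delta,\ p\in\D\}
\subset\C^2.
\end{equation}
For $\Delta=\D$ this is the symmetrized bidisk. We establish the following.
\begin{enumerate}
\item If $\Delta$ is a polygon with $d$ sides, then $\G_\Delta$ is
biholomorphic to an algebraic surface $V_\Delta\subset\D^d$. Triangles give the
surfaces of Theorem \ref{T:main}.
\item The whole Schur class of $V_\Delta$ extends into the Schur--Agler class of
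$\D^d$, and $V_\Delta$ is not a retract. Different values of $d$ give
biholomorphically different surfaces.
\item For every $\Delta$, a commuting pair of operators which has the closure of
$\G_\Delta$ as a spectral set has a normal boundary dilation.
\end{enumerate}
The last statement says that \emph{rational dilation} holds on these domains. It
is known for the bidisk \cite{Ando} and the symmetrized bidisk
\cite{AY99,AY03}, whereas it fails for the tridisk \cite{Parrott}, the
tetrablock \cite{MR} and the higher symmetrized polydisks \cite{PT}. By (2) and
(3) it holds on infinitely many pairwise non-biholomorphic domains in $\C^2$.

Our realization step is the standard lurking-isometry argument, stated in the
formulation of Ball and Kaliuzhnyi-Verbovetskyi \cite{BKV},
which builds on \cite{Agler,BS}. They read a positive-kernel decomposition as the
statement that a certain subspace of a Kre\u{\i}n space is isotropic, and get a
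realization by enlarging that subspace to a Lagrangian graph. The decomposition
need only be known on a subset, while the realization formula makes sense on the
whole polydisk. This is how our extensions are produced; kernel decompositions
were used for extension from subsets of the bidisk in \cite{AM03}. The difficulty
is to find the decomposition, since And\^o's theorem is not available. What
replaces it is that the $d$ indefinite Hermitian forms defining $V_\Delta$ span
only a three-dimensional real space. This lets us reduce to a one-variable
problem on a determinantal curve.

Several ingredients of that reduction are borrowed. For $\Delta=\D$, our test
functions and the operator model of Section \ref{S:dil} are those of Agler and
Young \cite{AY99,AY03}, the operator $F$ is the fundamental operator of
Bhattacharyya, Pal and Shyam Roy \cite{BPS}, and the curves are those of Pal and
Shalit \cite{PS}. The passage from a commuting pair to a determinantal curve has
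earlier forms in \cite{LKMV,AM05}. Related domains built from complexified real
lines were studied by Lempert \cite{Lempert}. Our contribution is to carry this
theory over to arbitrary convex sets, and to identify the surfaces $M_\alpha$
with the triangular case. No result of \cite{KM20,KM25,KZ} is used in the proofs.

Section \ref{S:prelim} introduces the domains, their embeddings and the curves.
Section \ref{S:Schur} contains the decomposition and realization theorem over
$\G_\Delta$. Section \ref{S:ext} deduces Theorem \ref{T:main} and its
$d$-variable form, together with a version for Herglotz functions. Section
\ref{S:dil} treats rational dilation.

Inner products are linear in the first variable. A kernel $K$ is \emph{positive}
if $\sum\langle K(\mu,\lambda)u_\lambda,u_\mu\rangle\ge0$ for every finitely
supported family $(u_\lambda)$. We write $W(F)$ for the numerical range of an
operator $F$.

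\section{Preliminaries}\label{S:prelim}

\subsection{The domains and their test functions}
Let $\Delta\subset\C$ be bounded, convex and open. Translating $\Delta$ by $c$
changes $\G_\Delta$ by the affine map $(s,p)\mapsto(s+c+\overline cp,p)$, so we
always assume that $0\in\Delta$. For $|p|<1$ the equation
$s=\beta+\overline\beta p$ has the unique solution
\[
\beta=\beta(s,p)=\frac{s-\overline sp}{1-|p|^2}.
\]
Hence $\G_\Delta$ is a bounded domain, homeomorphic to $\Delta\times\D$. Its
closure is
\[
\Gamma_\Delta=\{(\beta+\overline\beta p,p)\colon\beta\in\overline\Delta,\
|p|\le1\}.
\]
We denote by $b\Gamma_\Delta$ the part of $\Gamma_\Delta$ on which $|p|=1$.

For $a\in\C$ put
\begin{equation}\label{phi}
\varphi_a(s,p)=\frac{p-as}{1-\overline as}.
\end{equation}
Expanding the squares gives, for $t,s,p\in\C$,
\begin{equation}\label{form}
|t-\overline as|^2-|p-as|^2
=|t|^2-|p|^2-2\re\overline a\,(s\overline t-\overline sp).
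\end{equation}
When $t=1$ and $|p|<1$, the right side equals
$(1-|p|^2)(1-2\re\overline a\beta(s,p))$. The same expansion for operators $S,P$
reads
\begin{equation}\label{opform}
(I-\overline aS)^*(I-\overline aS)-(P-aS)^*(P-aS)
=I-P^*P-\overline aQ-aQ^*,
\end{equation}
where $Q=S-S^*P$. The important feature is that the right side is real-affine in
$a$. If $S$ and $P$ commute, we have in addition
\begin{equation}\label{syzygy}
Q+Q^*P=S-P^*SP=(I-P^*P)S.
\end{equation}

Define
\[
\Delta^\circ=\{a\in\C\colon 2\re\overline a\beta<1\text{ for all }
\beta\in\overline\Delta\}.
\]
This is a convex open neighborhood of $0$. By separation, $\beta\in\overline\Delta$
if and only if $2\re\overline a\beta\le1$ for all $a\in\Delta^\circ$. Let
$\mathcal P(\Gamma_\Delta)$ be the uniform closure of the polynomials on
$\Gamma_\Delta$.

\begin{proposition}\label{P:Gamma}
\begin{enumerate}
\item A point $(s,p)\in\C^2$ lies in $\Gamma_\Delta$ if and only if
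$\overline as\ne1$ and $|\varphi_a(s,p)|\le1$ for all $a\in\Delta^\circ$.
\item For $a\in\Delta^\circ$, the function $1-\overline as$ is invertible in
$\mathcal P(\Gamma_\Delta)$.
\item $\Gamma_\Delta$ is polynomially convex.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(1)} Let $(s,p)=(\beta+\overline\beta p,p)$ with $\beta\in\overline\Delta$
and $|p|\le1$, and let $a\in\Delta^\circ$. By \eqref{form},
$|p-as|\le|1-\overline as|$. If $\overline as=1$, then $p=as=a/\overline a$, and
so $1=\overline as=2\re\overline a\beta<1$. This is impossible.

Conversely, suppose that $(s,p)$ satisfies the conditions. Taking $a=0$ gives
$|p|\le1$, and \eqref{form} gives
\[
2\re\overline a(s-\overline sp)\le1-|p|^2\qquad(a\in\Delta^\circ).
\]
If $|p|<1$, this says that $\beta(s,p)\in\overline\Delta$. If $|p|=1$, it says
that $s=\overline sp$. In that case write $p=\tau^2$, so that
$x=\overline\tau s$ is real. The numbers
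$\overline\tau(\beta+\overline\beta p)=2\re\overline\tau\beta$, for
$\beta\in\overline\Delta$, fill a compact interval containing $0$. If $x$ were
outside this interval, then $a=\tau/x$ would belong to $\Delta^\circ$ and satisfy
$\overline as=1$. So $x$ is in the interval, and $(s,p)\in\Gamma_\Delta$.

\textbf{(2)} Since $ra\in\Delta^\circ$ for $0\le r\le1$, part (1) shows that
$\overline as$ omits the ray $[1,\infty)$ on $\Gamma_\Delta$. Now apply Runge's
theorem to the function $(1-z)^{-1}$.

\textbf{(3)} Evaluation at a point of the polynomial hull extends to a character
of $\mathcal P(\Gamma_\Delta)$. By (1) and (2), such a point satisfies the
conditions in (1).
\end{proof}

\subsection{Polygons and surfaces in the polydisk}\label{S:polygon}
Suppose that $\Delta$ is a polygon with $d\ge3$ sides. Write
\begin{equation}\label{polygon}
\Delta=\{\beta\colon 2\re\overline a_j\beta<1,\ j=1,\dots,d\},
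\end{equation}
with one inequality for each side. The $a_j$ are distinct outward normals. The unit
normals of a polygon, weighted by the lengths of the sides, add up to zero. So
there are numbers $c_j$ with
\begin{equation}\label{weights}
c_j>0,\qquad\sum_jc_j=1,\qquad\sum_jc_ja_j=0.
\end{equation}
Set $\varphi_j=\varphi_{a_j}$ and $\varphi=(\varphi_1,\dots,\varphi_d)$. By
\eqref{form}, $\varphi$ maps $\G_\Delta$ holomorphically into $\D^d$.

Let $V_\Delta$ be the set of $\zeta\in\D^d$ for which the homogeneous linear
system
\begin{equation}\label{system}
\zeta_j(t-\overline a_js)=p-a_js,\qquad j=1,\dots,d,
\end{equation}
has a nonzero solution $(t,s,p)$. It is the algebraic subset of $\D^d$ defined by
the $3\times3$ minors of the matrix with rows
$(\zeta_j,\ a_j-\overline a_j\zeta_j,\ 1)$.

\begin{proposition}\label{P:embed}
$V_\Delta$ is a two-dimensional complex submanifold of $\D^d$, and $\varphi$ is
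a biholomorphism of $\G_\Delta$ onto $V_\Delta$.
\end{proposition}

\begin{proof}
Clearly $\varphi(\G_\Delta)\subset V_\Delta$. Let $\zeta\in V_\Delta$ and let
$(t,s,p)$ be a nonzero solution of \eqref{system}. From \eqref{form} and
\eqref{weights},
\[
|t|^2-|p|^2=\sum_jc_j(1-|\zeta_j|^2)\,|t-\overline a_js|^2.
\]
If every $t-\overline a_js$ were zero, we would get $s=t=0$ and then $p=0$. Hence
$|t|>|p|$. In particular no nonzero solution has $t=0$, so there is exactly one
solution with $t=1$.

For this solution $|p|<1$. Also $1-\overline a_js\ne0$, because otherwise
$p=a_js$ would be unimodular. Therefore $\zeta=\varphi(s,p)$, and \eqref{form}
gives $2\re\overline a_j\beta(s,p)<1$ for every $j$. Thus $\varphi$ is a bijection
from $\G_\Delta$ onto $V_\Delta$.

Finally, the coefficient matrix of $(s,p)$ in \eqref{system} has rank two at each
point of $V_\Delta$. By Cramer's rule, $\varphi^{-1}$ is locally the restriction
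of a holomorphic map on an open subset of $\C^d$. So $\varphi$ is an embedding.
\end{proof}

\begin{example}\label{E:triangle}
Let $d=3$ and read indices modulo $3$. The determinant defining $V_\Delta$ is
\[
\sum_j(a_{j+1}-a_{j+2})\zeta_j
+\sum_j(\overline a_{j+1}-\overline a_{j+2})\zeta_{j+1}\zeta_{j+2}.
\]
Multiplying by $i$, we see that $V_\Delta=M_\alpha$ with
$\alpha_j=i(a_{j+1}-a_{j+2})$.

Conversely, suppose that $|\alpha_1|,|\alpha_2|,|\alpha_3|$ satisfy the strict
triangle inequalities. Choose unimodular $u_j$ with $\sum_j\alpha_ju_j=0$, and
choose $c$ with $c^2=u_1u_2u_3$. Substituting $u_j\zeta_j$ for $\zeta_j$ in
\eqref{Malpha} gives the equation of $M_{\alpha'}$, where
$\alpha'_j=\alpha_ju_j/c$. The $\alpha_j'$ are the side vectors of a
nondegenerate triangle. Hence $\alpha'_j=i(a_{j+1}-a_{j+2})$ for the vertices
$a_j$ of a triangle with centroid $0$, and then \eqref{polygon} defines a triangle
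$\Delta$. So $M_\alpha$ is the image of $V_\Delta$ under a rotation of the
coordinates.

For $M=M_{(1,1,1)}$ one can take $a_j=\omega^j$ with $\omega=e^{2\pi i/3}$, which
gives the parametrization
\[
\zeta_j=\omega^j\,\frac{p-\omega^js}{1-\omega^{-j}s},\qquad
(s,p)\in\G_\Delta .
\]
\end{example}

\subsection{Restriction to determinantal curves}
The next proposition turns a Schur function on $\G_\Delta$ into a Schur function
on the disk. It uses only the values on the curve $\det(sI-F-pF^*)=0$.

\begin{proposition}\label{P:curve}
Let $F$ be an operator on a finite-dimensional Hilbert space $\cH$ with
$W(F)\subset\Delta$, and let $f\in\cS(\G_\Delta,\cL(\cU,\cY))$. If $p\in\D$ and
$s$ is an eigenvalue of $F+pF^*$, then $(s,p)\in\G_\Delta$. Moreover, there is
$g\in\cS(\D,\cL(\cU\otimes\cH,\cY\otimes\cH))$ such that
\begin{equation}\label{eigen}
g(p)(u\otimes y)=f(s,p)u\otimes y\quad\text{whenever }(F+pF^*)y=sy.
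\end{equation}
\end{proposition}

\begin{proof}
If $y$ is a unit eigenvector, then $s=\beta+\overline\beta p$ with
$\beta=\langle Fy,y\rangle\in\Delta$. This proves the first assertion. The slice
$\{s\colon(s,p)\in\G_\Delta\}$ is convex and open, so we may set
\[
g(p)=\frac1{2\pi i}\oint f(s,p)\otimes(sI-F-pF^*)^{-1}\,ds,
\]
where the contour lies in the slice and surrounds the spectrum of $F+pF^*$. One
contour serves for all nearby $p$, so $g$ is holomorphic on $\D$. Cauchy's
formula gives \eqref{eigen}.

It remains to bound $g$. The matrix function
$N(\theta)=e^{-i\theta}F+e^{i\theta}F^*$ is entire, and selfadjoint for real
$\theta$. Fix $\theta_0\in\mathbb R$. By Rellich's theorem
\cite[Chapter II, Theorem 6.1]{Kato}, in a complex neighborhood of $\theta_0$ we
have
\[
N(\theta)=\sum_k\nu_k(\theta)E_k(\theta).
\]
Here the $\nu_k$ and $E_k$ are holomorphic, and the $E_k(\theta)$ are nonzero,
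mutually annihilating idempotents with sum $I$ which are orthogonal projections
for real $\theta$. If $\operatorname{Im}\theta>0$ and $p=e^{2i\theta}$, then
$F+pF^*=e^{i\theta}N(\theta)$, whence
\[
g(p)=\sum_kf\bigl(e^{i\theta}\nu_k(\theta),p\bigr)\otimes E_k(\theta).
\]
Replacing $E_k(\theta)$ by $E_k(\theta_0)$ in this sum produces an orthogonal
direct sum of contractions. Therefore
\[
\|g(p)\|\le1+\sum_k\|E_k(\theta)-E_k(\theta_0)\|.
\]
It follows that $\limsup\|g(p)\|\le1$ at every point of the unit circle. The
maximum principle gives $\|g\|\le1$ on $\D$.
\end{proof}

\section{The Schur class over $\G_\Delta$}\label{S:Schur}

Throughout this section $\Delta$ is the polygon \eqref{polygon}. Let $(S,P)$ be a
commuting pair of diagonalizable operators on a finite-dimensional Hilbert space
$\cH$, with joint eigenvalues $\lambda_k=(s_k,p_k)\in\G_\Delta$. Let $\Pi_k$ be
the idempotents of the decomposition of $\cH$ into the joint eigenspaces $\cH_k$.
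For any function $f$ on $\G_\Delta$ we put
\[
f(S,P)=\sum_kf(\lambda_k)\otimes\Pi_k.
\]
We call the pair \emph{admissible} if $\|\varphi_j(S,P)\|<1$ for $j=1,\dots,d$.

\begin{theorem}\label{T:Schur}
For a function $f\colon\G_\Delta\to\cL(\cU,\cY)$, the following are equivalent.
\begin{enumerate}
\item $f\in\cS(\G_\Delta,\cL(\cU,\cY))$.
\item $\|f(S,P)\|\le1$ for every admissible pair $(S,P)$.
\item There are $\cL(\cU)$-valued positive kernels $K_1,\dots,K_d$ on $\G_\Delta$
with
\begin{equation}\label{decomp}
I-f(\mu)^*f(\lambda)=\sum_{j=1}^d
\bigl(1-\overline{\varphi_j(\mu)}\varphi_j(\lambda)\bigr)K_j(\mu,\lambda).
\end{equation}
\item There are $\cX$, $Z$ and a unitary $\bU$ as in Theorem \ref{T:Agler} such
that
\begin{equation}\label{real}
f(\lambda)=D+CZ(\varphi(\lambda))\bigl(I-AZ(\varphi(\lambda))\bigr)^{-1}B.
\end{equation}
\item $f=\widetilde f\circ\varphi$ for some
$\widetilde f\in\mathcal{SA}(\D^d,\cL(\cU,\cY))$.
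\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)$\Rightarrow$(2):} Let $(S,P)$ be admissible and let $Q=S-S^*P$. Each
$I-\overline a_jS$ is invertible. So \eqref{opform} and admissibility show that
the operators
\[
\rho_j=I-P^*P-\overline a_jQ-a_jQ^*
\]
are positive definite. By \eqref{weights}, $I-P^*P=\sum_jc_j\rho_j$ is positive
definite too. Put
\[
D_P=(I-P^*P)^{1/2},\qquad F=D_P^{-1}QD_P^{-1}.
\]
Then $I-\overline a_jF-a_jF^*=D_P^{-1}\rho_jD_P^{-1}$ is positive definite for
every $j$, which means that $W(F)\subset\Delta$. Identity \eqref{syzygy} becomes
\begin{equation}\label{intertwine}
D_PS=FD_P+F^*D_PP.
\end{equation}
Consequently $(F+p_kF^*)D_Px=s_kD_Px$ for $x\in\cH_k$.

Let $g$ be the function given by Proposition \ref{P:curve}. We write $D_P$ also
for $I\otimes D_P$. Take $\xi=\sum_k\xi_k$ with $\xi_k\in\cU\otimes\cH_k$. Then
$f(S,P)\xi=\sum_k\eta_k$, where
$\eta_k=(f(\lambda_k)\otimes I)\xi_k\in\cY\otimes\cH_k$. By \eqref{eigen},
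\[
D_P\eta_k=g(p_k)D_P\xi_k.
\]
Since $P$ acts on $\cH_k$ as the scalar $p_k$, we have
\[
\langle D_P\xi_k,D_P\xi_l\rangle=(1-\overline p_lp_k)\langle\xi_k,\xi_l\rangle,
\]
and likewise for the $\eta_k$. Therefore
\[
\|\xi\|^2-\|f(S,P)\xi\|^2=\sum_{k,l}\left\langle
\frac{I-g(p_l)^*g(p_k)}{1-\overline p_lp_k}\,D_P\xi_k,\ D_P\xi_l\right\rangle.
\]
This is nonnegative by the case $d=1$ of Theorem \ref{T:Agler}, because $g$ is a
Schur function on the disk.

\smallskip
\textbf{(2)$\Rightarrow$(3):} We use Agler's separation argument. Suppose first
that $\dim\cU<\infty$, and fix a finite set $\Lambda\subset\G_\Delta$. In the real
vector space of Hermitian $\cL(\cU)$-valued kernels on $\Lambda$, let $\cC$ be the
convex cone of kernels having the form of the right side of \eqref{decomp}. The
diagonal values of an element of $\cC$ bound the corresponding $K_j$, so $\cC$ is
closed. It contains every positive kernel, since
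$(1-\overline{\varphi_1(\mu)}\varphi_1(\lambda))^{-1}$ is a positive kernel.

Assume that $I-f(\mu)^*f(\lambda)$ is not in $\cC$. Then there is a real-linear
functional $\ell$ which is nonnegative on $\cC$ and satisfies
\begin{equation}\label{separate}
\ell\bigl(I-f(\mu)^*f(\lambda)\bigr)<0.
\end{equation}
After adding a small positive multiple of
$X\mapsto\sum_\lambda\operatorname{tr}X(\lambda,\lambda)$, we may assume that
$\ell$ is strictly positive on $\cC\setminus\{0\}$. The formula
\begin{equation}\label{norm}
\|u\|^2=\ell\bigl(u(\mu)^*u(\lambda)\bigr)
\end{equation}
then defines a Hilbert space norm on the finite-dimensional space $\cH$ of all
functions $u\colon\Lambda\to\cL(\cU,\C)$. Let $S$ and $P$ be multiplication by the
two coordinates on $\cH$. They commute and are diagonalizable, with joint
eigenvalues in $\Lambda$. For $u\ne0$,
\[
\|u\|^2-\|\varphi_j(S,P)u\|^2=\ell\Bigl(
\bigl(1-\overline{\varphi_j(\mu)}\varphi_j(\lambda)\bigr)u(\mu)^*u(\lambda)
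\Bigr)>0.
\]
So the pair is admissible.

For a Hilbert space $\cE$, identify $\cE\otimes\cH$ with the space of functions
$u\colon\Lambda\to\cL(\cU,\cE)$. Its norm is again given by \eqref{norm}, and
$f(S,P)$ acts as left multiplication by $f$. Applying (2) to the constant function
$I_\cU\in\cU\otimes\cH$ contradicts \eqref{separate}. Thus \eqref{decomp} can be
solved on $\Lambda$.

For general $\cU$, apply this to $f(\cdot)|_{\cU_0}$, for each finite $\Lambda$
and each finite-dimensional $\cU_0\subset\cU$. Extend the resulting kernels by
zero. They remain positive, and
$K_j(\lambda,\lambda)\le(1-|\varphi_j(\lambda)|^2)^{-1}I$. Hence the norms
$\|K_j(\mu,\lambda)\|$ are bounded independently of $(\Lambda,\cU_0)$. By
Tychonoff's theorem a subnet converges pointwise in the weak operator topology.
The limits are positive kernels which satisfy \eqref{decomp} on $\G_\Delta$.

\smallskip
\textbf{(3)$\Rightarrow$(4):} Factor $K_j(\mu,\lambda)=H_j(\mu)^*H_j(\lambda)$
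with $H_j(\lambda)\in\cL(\cU,\cX_j)$. Let $H(\lambda)$ be the column of the
$H_j(\lambda)$, with range in $\cX=\cX_1\oplus\cdots\oplus\cX_d$. Give
$\cX\oplus\cY\oplus\cX\oplus\cU$ the indefinite inner product with signature
operator $I\oplus I\oplus(-I)\oplus(-I)$. Then \eqref{decomp} says that the
vectors
\[
\bigl(H(\lambda)u,\ f(\lambda)u,\ Z(\varphi(\lambda))H(\lambda)u,\ u\bigr),
\qquad\lambda\in\G_\Delta,\ u\in\cU,
\]
span an isotropic subspace. Its closure is the graph of an isometry from a subspace
of $\cX\oplus\cU$ into $\cX\oplus\cY$. Add to $\cX_1$ a Hilbert space of
sufficiently large infinite dimension, so that the orthogonal complements of the
domain and the range have equal dimensions. The isotropic subspace is then
contained in a Lagrangian one, namely the graph of a unitary operator
$\bU=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. This containment
reads
\[
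AZ(\varphi(\lambda))H(\lambda)+B=H(\lambda),\qquad
CZ(\varphi(\lambda))H(\lambda)+D=f(\lambda).
\]
As $\|Z(\varphi(\lambda))\|<1$, we can solve the first equation for $H(\lambda)$.
Substituting in the second gives \eqref{real}.

\smallskip
\textbf{(4)$\Rightarrow$(5):} The function
$\widetilde f(\zeta)=D+CZ(\zeta)(I-AZ(\zeta))^{-1}B$ is defined on all of $\D^d$.
It is in the Schur--Agler class by Theorem \ref{T:Agler}.

\smallskip
\textbf{(5)$\Rightarrow$(1):} This holds because $\varphi$ is a holomorphic map of
$\G_\Delta$ into $\D^d$.
\end{proof}

\section{The Schur and Herglotz classes over $V_\Delta$}\label{S:ext}

\begin{theorem}\label{T:ext}
Let $\Delta$ be a polygon with $d\ge3$ sides.
\begin{enumerate}
\item Every $f\in\cS(V_\Delta,\cL(\cU,\cY))$ is the restriction of a function in
$\mathcal{SA}(\D^d,\cL(\cU,\cY))$. In particular, $V_\Delta$ has the extension
property.
\item $V_\Delta$ is not a retract of $\D^d$.
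\item $V_\Delta$ is not biholomorphic to $\D^2$, nor to $V_{\Delta'}$ for any
polygon $\Delta'$ with a different number of sides.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)} Apply Theorem \ref{T:Schur} to $f\circ\varphi$, and use Proposition
\ref{P:embed}.

\textbf{(2)} The tangent space of $V_\Delta$ at $0=\varphi(0,0)$ is
\[
T=\{(p-a_ks)_{k=1}^d\colon(s,p)\in\C^2\}.
\]
We claim that for each $j$ there is $x\in T$ with
\begin{equation}\label{dominant}
|x_j|>|x_k|\qquad\text{for all }k\ne j.
\end{equation}
Choose $\beta$ in the relative interior of the $j$th side of $\Delta$. Then
$\re\overline a_j\beta>\re\overline a_k\beta$ for $k\ne j$. The vector with
coordinates $x_k=\beta+\varepsilon a_k$ lies in $T$, and
\[
|x_k|^2=|\beta|^2+2\varepsilon\re\overline a_k\beta+\varepsilon^2|a_k|^2.
\]
So \eqref{dominant} holds for small $\varepsilon>0$.

Suppose that $r$ is a holomorphic retraction of $\D^d$ onto $V_\Delta$, and let
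$R=r'(0)$. Then $R$ is a projection onto $T$. The Schwarz lemma gives
$\sum_k|R_{jk}|\le1$ for each $j$. For $x$ as in \eqref{dominant}, the equation
$x_j=\sum_kR_{jk}x_k$ now forces $R_{jk}=\delta_{jk}$. Hence $R=I$, which is
impossible since $\dim T=2<d$.

\textbf{(3)} The Carath\'eodory norm of a tangent vector $x$ at a point $\zeta$ is
the supremum of $|f'(\zeta)x|$ over scalar Schur functions $f$ vanishing at
$\zeta$. It is preserved by biholomorphisms. By (1), on $V_\Delta$ it agrees with
the norm $\max_j|x_j|/(1-|\zeta_j|^2)$ inherited from $\D^d$. So at every point it
is a maximum of $d$ moduli of linear forms.

At $\zeta=0$ fewer forms do not suffice. Indeed, suppose that
$\max_j|x_j|=\max_{k\le d'}|m_k(x)|$ on $T$, with the $m_k$ linear. By
\eqref{dominant}, the left side equals $|x_j|$ on a nonempty open set. On a smaller
nonempty open set it equals a single $|m_k(x)|$, and then $|m_k(x)|^2=|x_j|^2$ on
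all of $T$. The functions $|x_1|,\dots,|x_d|$ are distinct on $T$, so $d'\ge d$.
Since the Carath\'eodory norm of $\D^2$ is a maximum of two such moduli, both
assertions follow.
\end{proof}

Theorem \ref{T:main} follows from Theorem \ref{T:ext} and Example
\ref{E:triangle}, because rotations of the coordinates preserve retracts and the
Schur--Agler class. We record two consequences for the surface $M$.

\smallskip
\noindent\textbf{Herglotz functions.} Let $\Pi$ be the open right halfplane. The
equation of $M$ can be written as $\prod_j(1-\zeta_j)=1-\zeta_1\zeta_2\zeta_3$.
The substitution $\zeta_j=(w_j-1)/(w_j+1)$ therefore identifies $M$ with
\[
M_\Pi=\{w\in\Pi^3\colon w_1w_2+w_2w_3+w_3w_1=3\}.
\]

\begin{corollary}\label{C:Herglotz}
Every holomorphic $f\colon M_\Pi\to\cL(\cU)$ with $f(w)+f(w)^*\ge0$ extends to a
holomorphic function $\widetilde f$ on $\Pi^3$ such that
\begin{equation}\label{HA}
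\widetilde f(z)^*+\widetilde f(w)=\sum_{j=1}^3(\overline z_j+w_j)K_j(z,w)
\end{equation}
for some positive kernels $K_j$.
\end{corollary}

\begin{proof}
Regard $(f-I)(f+I)^{-1}$ as a Schur function on $M$, and let $g$ be a Schur--Agler
extension of it. The operator $I-g(0)=2(f(1,1,1)+I)^{-1}$ is invertible. Since
\[
2\re(I-g(0))\ge(I-g(0))^*(I-g(0)),
\]
the operator $\re(I-g(0))$ is bounded below by a positive constant. Harnack's
inequality, applied to the functions $\re\langle(I-g(\zeta))u,u\rangle$, shows that
the same is true at each $\zeta\in\D^3$. So $I-g(\zeta)$ is invertible. Put
$\widetilde f(w)=(I+g(\zeta))(I-g(\zeta))^{-1}$, which extends $f$. If $\omega$
corresponds to $z$, then
\begin{align*}
\widetilde f(z)^*+\widetilde f(w)&=2(I-g(\omega)^*)^{-1}
\bigl(I-g(\omega)^*g(\zeta)\bigr)(I-g(\zeta))^{-1},\\
1-\overline\omega_j\zeta_j&=
\frac{2(\overline z_j+w_j)}{(\overline z_j+1)(w_j+1)}.
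\end{align*}
Now \eqref{HA} follows from part (2) of Theorem \ref{T:Agler}.
\end{proof}

For separable $\cU$, the functions satisfying \eqref{HA} are exactly those with a
long-resolvent representation in the sense of \cite[Section 6]{BKV}. That
representation therefore applies to every Herglotz function on $M_\Pi$.

\smallskip
\noindent\textbf{Von Neumann's inequality.} The inequality fails for general
commuting triples, but one algebraic relation restores it.

\begin{corollary}\label{C:vN}
Let $T_1,T_2,T_3$ be commuting strict contractions such that
\[
T_1+T_2+T_3=T_1T_2+T_2T_3+T_3T_1.
\]
Then $\|q(T)\|\le\sup_M\|q\|$ for every matrix polynomial $q$.
\end{corollary}

\begin{proof}
By homogeneity it suffices to show that $\|q(T)\|\le1$ when $\sup_M\|q\|\le1$. Let
$\widetilde f$ be a Schur--Agler extension of $q|_M$, and let
$e=\sum_j\zeta_j-\sum_{j<k}\zeta_j\zeta_k$. The only critical point of $e$ is
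$(\frac12,\frac12,\frac12)$, which is not on $M$. Hence $q-\widetilde f=eh$ with
$h$ holomorphic on $\D^3$. Since $e(T)=0$, we get $q(T)=\widetilde f(T)$.
\end{proof}

\section{Rational dilation over $\Gamma_\Delta$}\label{S:dil}

We return to an arbitrary bounded convex open set $\Delta$ containing $0$.

\begin{theorem}\label{T:dil}
For a commuting pair $(S,P)$ of bounded operators on a Hilbert space $\cH$, the
following are equivalent.
\begin{enumerate}
\item $\|q(S,P)\|\le\max_{\Gamma_\Delta}|q|$ for every scalar polynomial $q$.
\item For every $a\in\Delta^\circ$, the operator $I-\overline aS$ is invertible and
$\|\varphi_a(S,P)\|\le1$.
\item There are a commuting normal pair $(N_1,N_2)$ on a Hilbert space $\cK$, with
joint spectrum in $b\Gamma_\Delta$, and an isometry $J\colon\cH\to\cK$ such that
\begin{equation}\label{dilation}
q(S,P)=J^*q(N_1,N_2)J\qquad\text{for every polynomial }q.
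\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)$\Rightarrow$(2):} The map $q\mapsto q(S,P)$ extends to a contractive
unital homomorphism on $\mathcal P(\Gamma_\Delta)$. Now use Proposition
\ref{P:Gamma}.

\smallskip
\textbf{(2)$\Rightarrow$(3):} The choice $a=0$ gives $\|P\|\le1$. Let
$D_P=(I-P^*P)^{1/2}$, let $\cD$ be the closure of its range, and let $Q=S-S^*P$. By
\eqref{opform},
\begin{equation}\label{Qbound}
2\re\overline a\langle Qx,x\rangle\le\|D_Px\|^2\qquad(a\in\Delta^\circ,\ x\in\cH).
\end{equation}
As $\Delta^\circ$ is a neighborhood of $0$, there is a constant $c$ with
$|\langle Qx,x\rangle|\le c\|D_Px\|^2$. Polarization gives
$|\langle Qx,y\rangle|\le2c\|D_Px\|\|D_Py\|$. Hence $Q=D_PFD_P$ for a bounded
operator $F$ on $\cD$, and $W(F)\subset\overline\Delta$ by \eqref{Qbound}. Since
$D_P$ is injective on $\cD$, identity \eqref{syzygy} again yields
\eqref{intertwine}. We construct the dilation as a direct sum of two parts.

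\emph{The shift part.} Define $J_0\colon\cH\to\ell^2(\mathbb Z_+,\cD)$ by
$J_0x=(D_PP^nx)_{n\ge0}$. Then
\[
\|J_0x\|^2=\|x\|^2-\lim_n\|P^nx\|^2.
\]
If $L$ is the backward shift and $F$ acts coordinatewise, then \eqref{intertwine}
gives
\[
J_0S=(F+F^*L)J_0,\qquad J_0P=LJ_0.
\]
Let $U$ be the bilateral backward shift on $\ell^2(\mathbb Z,\cD)$. The sequences
supported on the negative integers form an invariant subspace for $U$, $F$ and
$F^*$. So $q(F+F^*L,L)$ is the compression of $q(F+F^*U,U)$ to
$\ell^2(\mathbb Z_+,\cD)$, for every polynomial $q$.

The pair $(F+F^*U,U)$ is unitarily equivalent to multiplication by $(F+pF^*,p)$ on
$L^2(\mathbb T,\cD)$. For $p=\tau^2\in\mathbb T$, the operator
$F+pF^*=\tau(\overline\tau F+\tau F^*)$ is normal. Its spectrum lies in the closure
of its numerical range, hence in
$\{\beta+\overline\beta p\colon\beta\in\overline\Delta\}$. By Proposition
\ref{P:Gamma}, $(F+F^*U,U)$ is thus a commuting normal pair satisfying (2).

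\emph{The residual part.} Let $\cR_0$ be the Hausdorff completion of $\cH$ for the
semi-inner product $\lim_n\langle P^nx,P^ny\rangle$, and let
$J_1\colon\cH\to\cR_0$ be the natural map. Each operator $T$ commuting with $P$
induces an operator $T_0$ on $\cR_0$, with $T_0J_1=J_1T$ and $\|T_0\|\le\|T\|$. The
operator $P_0$ is an isometry. Let $\widetilde P$ on $\cR\supset\cR_0$ be its
minimal unitary extension, and extend $T_0$ to $\cR$ by
\[
\widetilde T\,\widetilde P^{-n}y=\widetilde P^{-n}T_0y\qquad
(y\in\cR_0,\ n\ge0).
\]
Then $T\mapsto\widetilde T$ is a contractive unital homomorphism on the commutant
of $P$. Hence $(\widetilde S,\widetilde P)$ satisfies (2).

Since $D_PP^nx\to0$ for every $x\in\cH$, we have
\[
\langle S_0J_1x,J_1y\rangle-\langle P_0J_1x,S_0J_1y\rangle
=\lim_n\langle QP^nx,P^ny\rangle=0.
\]
The subspaces $\widetilde P^{-n}\cR_0$ increase and have dense union, so it follows
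that $\widetilde S=\widetilde S^*\widetilde P$. Thus
$\widetilde S^*=\widetilde S\widetilde P^{-1}$ commutes with $\widetilde S$, and
the pair $(\widetilde S,\widetilde P)$ is normal.

Now set
\[
N_1=(F+F^*U)\oplus\widetilde S,\qquad N_2=U\oplus\widetilde P,\qquad
Jx=J_0x\oplus J_1x.
\]
Then $J$ is an isometry. It intertwines $(S,P)$ with
$(F+F^*L,L)\oplus(S_0,P_0)$, and this gives \eqref{dilation}. The normal pair
$(N_1,N_2)$ satisfies (2), so its joint spectrum lies in $\Gamma_\Delta$ by part
(1) of Proposition \ref{P:Gamma}. As $N_2$ is unitary, the joint spectrum lies in
$b\Gamma_\Delta$.

\smallskip
\textbf{(3)$\Rightarrow$(1):} This follows from the spectral theorem.
\end{proof}

\begin{remark}
Since $\Gamma_\Delta$ is polynomially convex, it is the maximal ideal space of
$\mathcal P(\Gamma_\Delta)$. Every rational function without poles on
$\Gamma_\Delta$ therefore belongs to that algebra, and \eqref{dilation} extends to
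such functions by continuity. So $\Gamma_\Delta$ is a complete spectral set for
every pair for which it is a spectral set. For $\Delta=\D$ this is the theorem of
Agler and Young. By Proposition \ref{P:embed} and part (3) of Theorem \ref{T:ext},
polygons supply infinitely many pairwise non-biholomorphic domains with the same
property.
\end{remark}

\end{document}
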